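# The exact range and rate of bulk universality for the deformed GUE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be an arbitrary Hermitian matrix plus a GUE matrix of arbitrary variance. We attach an explicit number $\Lambda$ to each energy and prove that the local eigenvalue process converges to the sine process if and only if $\Lambda\to\infty$. On a window of $L$ mean spacings on each side, the total variation distance to the sine process is asymptotic to $L/(2\Lambda)$ when $1\ll L\ll\Lambda$. The estimates are uniform in the matrix, its size, the variance and the energy.

## 1. Introduction

Let $A$ be a deterministic $n\times n$ Hermitian matrix with eigenvalues $a_j$, and put $\mu=\frac1n\sum_j\delta_{a_j}$. Let $W$ be a GUE matrix with density proportional to $e^{-\operatorname{Tr}W^2/2}$. We study the eigenvalues $\lambda_j$ of
$$H=A+\sigma W,\qquad \sigma^2=t/n,\quad t>0 .$$
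The *sine process* is the determinantal process with kernel $\mathsf S(s,s')=\frac{\sin\pi(s-s')}{\pi(s-s')}$.

### Previous results

Building on Brézin–Hikami [BH] and Johansson [J2], Shcherbina [Sh] proved sine universality for fixed $t$ when $\mu$ converges to a compactly supported measure and the energy lies in the bulk of the limiting spectrum. Later work went in three directions.

* **Other perturbations.** Lee, Schnelli, Stetler and Yau [LSSY] treat Wigner matrices $W$ for a class of diagonal $A$.
* **Short times.** Landon, Sosoe and Yau [LSY] reach $t\ge n^{-1+\varepsilon}$, also for real symmetric matrices, under two-sided bounds on the local density of $A$. Claeys, Neuschel and Venker [CNV] reach $t\gg(\log n)^{1+\varepsilon}/n$ when the $a_j$ are close to the quantiles of a continuous density. They also treat zeros of the density of order $\kappa<1$, and leave $\kappa=1$ open. Assiotis and Li [AL] prove relaxation from symmetric infinite configurations with power-law counting functions.
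* **Rates.** Ghosal and Remy [GR, Theorem 2.13] obtain an error $O(n^{-1/2})$ on bounded windows in the bulk of a deformed GUE. On growing windows, [MM] and [CT] give rates for point counts in classical ensembles with Hermitian kernels.

These universality theorems give sufficient conditions and upper bounds. We give a necessary and sufficient condition and the exact rate, with no hypothesis on $A$. We treat GUE perturbations only.

### New results

Put
$$\Phi(z)=z+t\int\frac{\mu(da)}{z-a}.$$
By Biane [Bi], for real $E$ the equation $\Phi(\zeta)=E$ has at most one solution $\zeta=\zeta(E)$ in the upper half-plane $\mathbb C_+$. Define
$$\rho(E)=\frac{\Im\zeta}{\pi t},\qquad \Lambda=\Lambda(E)=\frac nt\,(\Im\zeta)^2\,|\Phi'(\zeta)|, \tag{1.1}$$
and set $\rho=\Lambda=0$ if there is no solution. Then $\rho$ is the density of the free convolution of $\mu$ with the semicircle law of variance $t$ [Bi]. We write $\Phi_\nu,\rho_\nu,\Lambda_\nu$ when $\mu$ is replaced by another probability measure $\nu$.

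Throughout, $c,C,\Lambda_0$ denote positive absolute constants.

**Theorem 1 (criterion).** Take any sequence of data $(n,A,t,E)$ and scales $\ell>0$. The point processes $\{(\lambda_j-E)/\ell\}$ converge in law to the sine process if and only if
$$\Lambda(E)\to\infty\qquad\text{and}\qquad n\rho(E)\,\ell\to1 .$$
In that case all correlation functions converge locally uniformly.

Define the unfolded eigenvalues $s_j=n\int_E^{\lambda_j}\rho$. Let $d(L)$ be the total variation distance between the laws of $\{s_j\}$ and of the sine process, both restricted to $[-L,L]$. Thus $d(L)$ is the largest difference of probabilities over all events in this window.

**Theorem 2 (rate).** For all $n,A,t,E$ with $\Lambda\ge\Lambda_0$ and all $L\ge1$,
$$c\min(1,L/\Lambda)\le d(L)\le C\min(1,L/\Lambda).$$
Moreover, uniformly in $n,A,t,E$,
$$d(L)=(1+o(1))\,\frac{L}{2\Lambda}\qquad\text{as } L\to\infty,\ L/\Lambda\to0 .$$

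**Theorem 3 (universal first correction).** If $\Lambda\ge\Lambda_0$, there is a real $\vartheta$ such that on $[-c\Lambda,c\Lambda]$ the unfolded eigenvalues have a correlation kernel
$$\widehat K(s,s')=\mathsf S(s,s')-\frac{\cos(\pi(s+s')+\vartheta)}{2\Lambda}+O\Big(\frac{1+|s|+|s'|}{\Lambda^2}\Big).$$
The implied constant is absolute.

For $A=0$ and $t=1$ one has $\Lambda=2n(1-E^2/4)^{3/2}$, and the cosine is the classical oscillatory correction for the GUE. To our knowledge the asymptotic formula in Theorem 2 is new even in this case.

**Corollary 4.** For all $n,A,t$, all $E$ with $\rho(E)>0$, and all $L\ge1$,
$$d(L)\le \frac{CL}{n\,t^2\rho(E)^4}.$$
For fixed $t$, sine universality therefore holds whenever $\rho(E)\gg n^{-1/4}$, and this threshold cannot be lowered. If $t$ is fixed and $\rho(E)$ is bounded below, then $d(L)\asymp\min(1,L/n)$ for large $n$.

So in the setting of [Sh, Theorem 1], convergence holds in total variation exactly on the windows that contain $o(n)$ eigenvalues.

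For short times, let $\nu$ be a probability measure that has, near $0$, a density asymptotic to $b|x|^\kappa$, where $b>0$ and $-1<\kappa\le1$. Define $y_t>0$ by $t\int\frac{\nu(da)}{a^2+y_t^2}=1$, and put
$$E_t=\Phi_\nu(iy_t)\in\mathbb R,\qquad \Delta_n=1+n\sup_x\big|\mu(-\infty,x]-\nu(-\infty,x]\big| .$$

**Corollary 5.** Let $n\to\infty$ and $t=t_n\to0$. If $ny_t^{1+\kappa}/\Delta_n\to\infty$, then $\{n\rho_\nu(E_t)(\lambda_j-E_t)\}$ converges to the sine process. If $\Delta_n$ is bounded, then:

1. For $\kappa<1$, there is a sine limit at $E_t$ if and only if $nt^{(1+\kappa)/(1-\kappa)}\to\infty$.
2. For $\kappa=1$, there is a sine limit at $E_t$ if $\liminf bt\log n>1$, and there is none if $\limsup bt\log n<1$.

Part 1 removes the logarithmic factors in [CNV] and proves the converse. Part 2 determines the threshold time in the case left open there.

### Method

We use the Brézin–Hikami formula and, as in [Sh], the exact finite-$n$ saddle points. After rescaling, the derivative of the phase is $(z^2+1)G(z)$, where $G$ maps $\mathbb C_+$ to $\mathbb C_-$. The Schwarz–Pick lemma for $G$ replaces all regularity assumptions on $A$ (§§2–3). The kernel is not Hermitian, so we prove a total variation bound for non-Hermitian perturbations (§4). The constant $1/2$ comes from a computation for Haar unitary matrices (§5). Necessity is proved in §6 and the corollaries in §7.

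## 2. A normal form

A *frame* is a triple $(u,v,E)$ of real numbers with $v>0$. In a frame, put
$$\alpha_j=\frac{a_j-u}{v},\qquad \tau=\frac{v^2}{\sigma^2},\qquad x_j=\frac{v}{\sigma^2}(\lambda_j-E),$$
$$F(z)=\text{const}\cdot e^{\tau z^2/2+v(u-E)z/\sigma^2}\prod_j(z-\alpha_j),\qquad V(z)=\frac{F'(z)}{F(z)}=\frac v{\sigma^2}\big(\Phi(u+vz)-E\big).$$
The positive constant is chosen so that $|F(i)|=1$. By (1.1),
$$V(z_0)=0,\ z_0\in\mathbb C_+\quad\Longrightarrow\quad \zeta(E)=u+vz_0,\quad \Lambda(E)=(\Im z_0)^2|V'(z_0)|. \tag{2.1}$$

Write $f(w)=F(w)e^{-wy}$ and $g(z)=e^{zx}/F(z)$. After an affine substitution and a conjugation, the Brézin–Hikami formula ([BH], [J2], [Sh, Proposition 1]) states that $\{x_j\}$ is determinantal with kernel
$$K(x,y)=\frac1{2\pi i}\int f(w)\,\mathcal C(w)\,dw,\qquad \mathcal C(w)=\frac1{2\pi i}\oint\frac{g(z)}{w-z}\,dz . \tag{2.2}$$
The $z$-contour surrounds the $\alpha_j$ positively and leaves $w$ outside. The $w$-contour is an upward vertical line. The function $\mathcal C$ is the sum of the principal parts of $g$. Hence $f\mathcal C$ is entire with Gaussian decay in vertical strips, and any vertical line may be used.

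**Lemma 6.** Suppose that $V(i)=i\chi$ with $\chi$ real. Then
$$V(z)=\chi z+(z^2+1)G(z),\qquad G(z)=\sum_j\frac1{(1+\alpha_j^2)(z-\alpha_j)} . \tag{2.3}$$
The function $G$ maps $\mathbb C_+$ to $\mathbb C_-$, and
$$\frac{\Im z}{1+|z|^2}\le\Big|\frac{G(z)}{G(i)}\Big|\le\frac{1+|z|^2}{\Im z},\qquad z\in\mathbb C_+ . \tag{2.4}$$
The same holds for any probability measure $\mu$, with $\sum_j$ replaced by $n\int d\mu$.

*Proof.* We have $\frac{z^2+1}{(1+\alpha^2)(z-\alpha)}=\frac1{z-\alpha}+\frac{z+\alpha}{1+\alpha^2}$. So the two sides of (2.3) differ by an affine function with real coefficients. It vanishes at $i$, and hence is zero.

The function $\log|\cdot|$ is $1$-Lipschitz for the hyperbolic metric of a half-plane. By Schwarz–Pick, $\big|\log|G(z)/G(i)|\big|$ is at most the hyperbolic distance $d$ from $z$ to $i$. Finally $e^d\le2\cosh d=(1+|z|^2)/\Im z$. ∎

**Lemma 7.** Let $G_k:\mathbb C_+\to\mathbb C_-$ and $e_k$ be analytic, with $e_k/G_k(i)\to0$ locally uniformly in $\mathbb C_+$. Then $V_k=(z^2+1)G_k+e_k$ has a zero $z_k\to i$, and $|V_k'(z_k)|\sim2|G_k(i)|$.

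*Proof.* The proof of (2.4) applies to $G_k$, so the functions $G_k/G_k(i)$ form a normal family. Every subsequential limit of $V_k/G_k(i)$ vanishes at $i$ with derivative $2i$. Apply Hurwitz's theorem. ∎

Our contours are built from the cubic $\Omega(z)=-i(z+z^3/3)-2/3$. It satisfies
$$(z^2+1)G\,dz=iG\,d\Omega,\qquad \Omega\big(2\sinh(\tfrac{i\pi}6+s)\big)=\tfrac43\sinh^2\tfrac{3s}2 . \tag{2.5}$$
Note that $\Re(iG)>0$ in $\mathbb C_+$.

## 3. Proof of Theorem 3

Use the frame with $u+iv=\zeta(E)$. Then $V=(z^2+1)G$, and
$$V'(i)=2iG(i)=\Lambda e^{i\beta}\qquad\text{with }|\beta|<\pi/2 .$$
On $\mathbb C_+$ put $\varphi(z)=\Lambda^{-1}\int_i^zV$, so that $|F|=e^{\Lambda\Re\varphi}$. By (2.4), $|\varphi'|\le C$ for $|z-i|\le3/4$. Hence, for $|z-i|\le1/2$ and with absolute constants,
$$\varphi(z)=\tfrac12e^{i\beta}(z-i)^2+O(|z-i|^3),\qquad \varphi'(z)=e^{i\beta}(z-i)+O(|z-i|^2). \tag{3.1}$$

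### Step 1. Contours

Fix a small absolute $\delta>0$. The constants $c,C$ below may depend on $\delta$, but those in $O(\delta^2)$ and $O(\delta^3)$ do not.

**Lemma 8.** Let $w_\pm=i\pm i\delta e^{-i\beta/2}$. There are points $z_\pm=i\pm\delta e^{-i\beta/6}+O(\delta^2)$ and paths $T_\pm=\{z(s):s\ge0\}$ starting at $z_\pm$ such that:

(a) On $T_\pm$,
$$|z(s)|\asymp(1+s)^{1/3},\qquad |z'(s)|\le C,\qquad \Im z\ge c(1+|z|),\qquad \Re\varphi(z)\ge c|z|^2,$$
and $\limsup_{s\to\infty}|\arg(\pm z(s))|\le2\pi/9$.

(b) On the ray $w_++i[0,\infty)$, $\Re\varphi(w)\le-c|w|^2$.

(c) On the segment $[\overline{w_-},w_-]$, $|F|+|F'|\le Ce^{-c\Lambda}$.

*Proof.* (a) On the sector $\Sigma=\{|\arg\omega|\le\pi/6\}$ define
$$\mathsf z_\pm(\omega)=2\sinh\Big(\frac{i\pi}6\pm\frac23\operatorname{arsinh}\frac{\sqrt{3\omega}}2\Big).$$
By (2.5), $\Omega(\mathsf z_\pm(\omega))=\omega$. Near $0$ we have $\mathsf z_\pm=i\pm\sqrt\omega+O(|\omega|)$. Since $|\Im\operatorname{arsinh}q|\le|\arg q|$ for $\Re q>0$, the argument of $\sinh$ has imaginary part in $[\pi/9,2\pi/9]$. This gives $\Im\mathsf z_\pm\ge c(1+|\mathsf z_\pm|)$ and the bound on the limiting direction.

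Solve
$$\omega'(s)=1+\frac{\bar h}{2|h|},\qquad h=iG(\mathsf z_\pm(\omega)),\qquad \omega(0)=\delta^2e^{-i\beta/3},$$
and set $z(s)=\mathsf z_\pm(\omega(s))$. The velocity $\omega'$ lies in $\Sigma$ and has real part in $[1/2,3/2]$. So the solution exists for all $s\ge0$, stays in $\omega(0)+\Sigma$, and satisfies $|\omega(s)|\asymp1+s$. The bounds on $|z|$ and on $|z'|=|\omega'|/|z^2+1|$ follow.

By (2.5) and (2.4),
$$\frac d{ds}\Re\varphi(z(s))=\frac{\Re h+|h|/2}{\Lambda}\ge\frac{|G(z(s))|}{2\Lambda}\ge c(1+s)^{-1/3}.$$
By (3.1), $\Re\varphi(z(0))=\frac12\delta^2\cos(2\beta/3)+O(\delta^3)\ge\delta^2/5$. Integrating gives $\Re\varphi\ge c|z|^2$.

(b) For real $p$ and $q>0$,
$$\partial_q\log|F(p+iq)|=-\Im V(p+iq),\qquad \frac{\Im V(p+iq)}q=\tau-\sum_j\frac1{(p-\alpha_j)^2+q^2}.$$
The last expression increases with $q$. By (3.1), $\Re\varphi(w_+)\le-\delta^2/4$ and $\Im\varphi'(w_+)\ge\delta/2$. Hence $\partial_q\Re\varphi\le-cq$ on the ray.

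(c) If $|w-w_-|\le\delta/10$, then (3.1) gives $\Re\varphi(w)\le-\delta^2/4$ and $\Im\varphi'(w)<0$. By the same monotonicity and by reflection, $|F|\le e^{-\Lambda\delta^2/4}$ on $[\bar w,w]$. These segments cover the $\delta/10$-neighbourhood of $[\overline{w_-},w_-]$, so Cauchy's estimate bounds $F'$. ∎

Let $\gamma_+$ come in from infinity along $T_+$, follow the segments $z_+\to i\to z_-$, and leave along $T_-$. Let $\gamma_-$ be its reflection in $\mathbb R$, traversed from left to right. Since $2\pi/9<\pi/4$, the Gaussian factor in $g$ allows a closed contour around the $\alpha_j$ to be opened into $\gamma_+\cup\gamma_-$.

Put $w_*=\Re w_-$. Let $\Gamma_+$ be the polygonal path $w_*\to w_-\to w_+\to w_++i\infty$. Let $\Gamma_-$ be its reflection, traversed upwards.

### Step 2. An exact decomposition

We remove the singularity at $w=z$ by integrating by parts, a variant of a device of [J2]. Put
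$$D(w,z)=\frac{V(w)-V(z)}{w-z}=\tau-\sum_j\frac1{(w-\alpha_j)(z-\alpha_j)},$$
and, for $\epsilon=\pm$,
$$\mathcal C_\epsilon(w)=\frac1{2\pi i}\int_{\gamma_\epsilon}\frac{g(z)}{w-z}\,dz,\qquad J_\epsilon(w)=\frac{f(w)}{2\pi i}\int_{\gamma_\epsilon}g(z)D(w,z)\,dz .$$
The functions $J_\epsilon$ are entire. From $f'=(V-y)f$ and $g'=(x-V)g$ we get, off $\gamma_\epsilon$,
$$(f\mathcal C_\epsilon)'=J_\epsilon+(x-y)f\mathcal C_\epsilon . \tag{3.2}$$
In the same way $(f\mathcal C)'=J_++J_-+(x-y)f\mathcal C$. Integrating over $\Gamma_-\cup\Gamma_+$ gives
$$(x-y)K(x,y)=\sum_{\epsilon,\epsilon'=\pm}B_{\epsilon\epsilon'}(x,y),\qquad B_{\epsilon\epsilon'}=-\frac1{2\pi i}\Big[\int_{\Gamma_{\epsilon'}}J_\epsilon\,dw+\epsilon' f(w_*)\mathcal C_\epsilon(w_*)\Big]. \tag{3.3}$$
The terms at $w_*$ cancel in the sum. Each $B_{\epsilon\epsilon'}$ is entire in $(x,y)$, and
$$B_{\epsilon\epsilon}(x,x)=\frac\epsilon{2\pi i},\qquad B_{\epsilon,-\epsilon}(x,x)=0 . \tag{3.4}$$

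To prove (3.4), straighten $\gamma_\epsilon$ to a horizontal line and $\Gamma_{\epsilon'}$ to a vertical ray. For $x=y$, (3.2) says that $J_\epsilon=(f\mathcal C_\epsilon)'$. The endpoint contribution at $w_*$ cancels the second term in the bracket. If $\epsilon\neq\epsilon'$, nothing remains. If $\epsilon=\epsilon'$, the ray crosses $\gamma_\epsilon$ once, and $f\mathcal C_\epsilon$ jumps there by $\epsilon fg=\epsilon$. So the bracket equals $-\epsilon$.

### Step 3. Laplace's method

Let $x=\Lambda\xi$ and $y=\Lambda\eta$, with $\xi,\eta$ complex and $|\xi|,|\eta|\le r$. Here $r\le\delta^2$ is an absolute constant, chosen small after $\delta$. Let $Z_+$ be the local inverse of $\varphi'$ with $Z_+(0)=i$, and put $Z_-(\xi)=\overline{Z_+(\bar\xi)}$. Then $Z_\epsilon'(0)=e^{-i\epsilon\beta}$. We claim that, with principal square roots,
$$\frac{B_{\epsilon\epsilon'}(\Lambda\xi,\Lambda\eta)}{g(Z_\epsilon(\xi))\,f(Z_{\epsilon'}(\eta))}=\frac{\epsilon}{2\pi i}\,\frac{(\xi-\eta)\sqrt{Z'_\epsilon(\xi)}\sqrt{Z'_{\epsilon'}(\eta)}}{Z_\epsilon(\xi)-Z_{\epsilon'}(\eta)}+O(\Lambda^{-1}). \tag{3.5}$$

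Call the segments adjacent to $\pm i$ the local pieces of the contours. By (3.1), $|F|\ge1$ on the local pieces of $\gamma_\pm$ and $|F|\le1$ on those of $\Gamma_\pm$. On all the contours,
$$\Big|\frac{g(z)}{g(Z_\epsilon(\xi))}\Big|\le\frac{e^{Cr\Lambda(1+|z|)}}{|F(z)|},\qquad \Big|\frac{f(w)}{f(Z_{\epsilon'}(\eta))}\Big|\le e^{Cr\Lambda(1+|w|)}|F(w)| .$$
By (2.4), $|V(z)|\le C\Lambda(1+|z|)^4/|\Im z|$. When $|w-z|$ is small, Cauchy's estimate gives $|D|\le C\Lambda(1+|z|)^4$. Otherwise
$$|F(w)D(w,z)|\le C\big(|F'(w)|+|F(w)V(z)|\big).$$
For small $r$, Lemma 8 therefore shows that the region where $z$ or $w$ lies off the local pieces contributes $O(e^{-c\Lambda})$ to (3.5). So does the term at $w_*$.

On the local pieces in $\mathbb C_+$, write $Z=Z_+(\xi)$ and use the coordinate $m$ given by
$$\tfrac12m^2=\varphi(z)-\varphi(Z)-\xi(z-Z),\qquad m=e^{i\beta/2}(z-i)+O(|z-i|^2+|\xi|).$$
For the $w$-integral, use $\eta$ in place of $\xi$. By (3.1), this map and its inverse are analytic and bounded on discs of absolute radius. It sends $z_\pm$ to $\pm\delta e^{i\beta/3}+O(\delta^2)$, which lie in the two valleys of $e^{-\Lambda m^2/2}$ because $|\beta|/3<\pi/6$. It sends $w_\pm$ to $\pm i\delta+O(\delta^2)$, which lie in the two valleys of $e^{\Lambda m^2/2}$.

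Integrate along the straight segments from these points to $m=0$, and expand the amplitude to second order. For any $a$ that is analytic and bounded by $1$ on $|z-i|<1/2$, this gives
$$\int_{z_-}^{z_+}ga\,dz=g(Z_+(\xi))\sqrt{\tfrac{2\pi}\Lambda}\Big(\sqrt{Z_+'(\xi)}\,a(Z_+(\xi))+O(\Lambda^{-1})\Big),$$
$$\int_{w_-}^{w_+}fa\,dw=i\,f(Z_+(\eta))\sqrt{\tfrac{2\pi}\Lambda}\Big(\sqrt{Z_+'(\eta)}\,a(Z_+(\eta))+O(\Lambda^{-1})\Big).$$
The formulas in $\mathbb C_-$ follow by reflection. With our orientations, $\gamma_\epsilon$ gives a factor $-\epsilon$ and $\Gamma_{\epsilon'}$ gives a factor $i$.

Apply these formulas in each variable to $D/\Lambda$. This function is analytic and bounded on the product of the discs, and at the saddles it equals $(\xi-\eta)/(Z_\epsilon(\xi)-Z_{\epsilon'}(\eta))$. This proves (3.5).

The error term in (3.5) is analytic, and by (3.4) it vanishes for $\xi=\eta$. Its quotient by $\xi-\eta$ is therefore analytic and $O(\Lambda^{-1})$ for $|\xi|,|\eta|\le r/2$.

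### Step 4. Unfolding

Put $\theta_\epsilon(\xi)=\int_0^\xi Z_\epsilon$. Differentiating the logarithms shows that
$$g(Z_\epsilon(\xi))=e^{\Lambda\theta_\epsilon(\xi)}/F(\epsilon i),\qquad f(Z_{\epsilon}(\eta))=F(\epsilon i)\,e^{-\Lambda\theta_{\epsilon}(\eta)} .$$
For real $\xi$ we have $\zeta(E+\sigma^2\Lambda\xi/v)=u+vZ_+(\xi)$. So the unfolded coordinate is
$$s=\Lambda\,\mathsf n(\xi),\qquad \mathsf n=\frac{\theta_+-\theta_-}{2\pi i},\qquad \mathsf n'(0)=\frac1\pi, \tag{3.6}$$
and $\Lambda\theta_\epsilon(\xi)=\Lambda\Re\theta_+(\xi)+i\pi\epsilon s$.

Change variables in (3.3) and conjugate away the factor $e^{\Lambda\Re\theta_+}$. With $Y_\epsilon=Z_\epsilon\circ\mathsf n^{-1}$, $p=s/\Lambda$ and $p'=s'/\Lambda$, we obtain the kernel
$$\widehat K(s,s')=\frac1\Lambda\sum_{\epsilon,\epsilon'}\frac{F(\epsilon'i)}{F(\epsilon i)}e^{i\pi(\epsilon s-\epsilon's')}\Big[\frac\epsilon{2\pi i}\frac{\sqrt{Y_\epsilon'(p)}\sqrt{Y'_{\epsilon'}(p')}}{Y_\epsilon(p)-Y_{\epsilon'}(p')}+O(\Lambda^{-1})\Big].$$
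The error terms are analytic in $(p,p')$ on a bidisc of absolute radius.

For $\epsilon=\epsilon'$, the fraction involving $Y$ equals $1/(p-p')$ plus a bounded analytic function. That function is antisymmetric, so it vanishes at $(0,0)$. The two terms $1/(p-p')$ add up to $\mathsf S$.

For $\epsilon\ne\epsilon'$, the bracket is bounded and analytic. At $(0,0)$ it equals
$$\frac{\epsilon}{2\pi i}\cdot\frac{\pi}{2i\epsilon}+O(\Lambda^{-1})=-\frac14+O(\Lambda^{-1}).$$

Define $e^{i\vartheta}=F(-i)/F(i)$ and $Q_\vartheta(s,s')=\cos(\pi(s+s')+\vartheta)$. We have shown that
$$\widehat K=\mathsf S-\frac{Q_\vartheta}{2\Lambda}+\frac1\Lambda\sum_{\epsilon,\epsilon'}e^{i\pi(\epsilon s-\epsilon's')}\,k_{\epsilon\epsilon'}\Big(\frac s\Lambda,\frac{s'}\Lambda\Big). \tag{3.7}$$
Here each $k_{\epsilon\epsilon'}$ is analytic and bounded by $C$ on a bidisc of absolute radius, and $|k_{\epsilon\epsilon'}(0,0)|\le C/\Lambda$. This proves Theorem 3. ∎

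## 4. Total variation for non-Hermitian kernels

Let $K$ be a bounded kernel on a compact interval $I$. Define a complex measure $P_K$ on finite configurations in $I$ by its densities, with respect to $dx_1\cdots dx_k/k!$,
$$j_k(x_1,\dots,x_k)=\sum_{m\ge0}\frac{(-1)^m}{m!}\int_{I^m}\det[K(x_a,x_b)]_{a,b\le k+m}\,dx_{k+1}\cdots dx_{k+m}.$$
Write $\|P_K\|=\sum_k\frac1{k!}\int|j_k|$.

By Hadamard's inequality, $K\mapsto P_K$ is an entire map from the supremum norm to this norm. By inclusion–exclusion, $P_K$ has correlation functions $\det[K(x_a,x_b)]$. If $K$ is the kernel of a point process, then $P_K$ is the law of its restriction to $I$.

Let $\|R\|_*$ be the infimum of $\sum_l\|f_l\|_2\|g_l\|_2$ over all uniformly convergent expansions $R(x,y)=\sum_lf_l(x)\overline{g_l(y)}$ with $f_l,g_l$ continuous.

**Lemma 9.** If $K_0$ is a continuous Hermitian kernel with $0\le K_0\le1$ on $L^2(I)$, then
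$$\|P_{K_0+R}\|\le e^{4\|R\|_*}.$$

*Proof.* By continuity we may assume that the expansion of $R$ is finite. Average the kernels and the $f_l,g_l$ over the cells of a partition of $I$ into $d$ equal intervals. This preserves $0\le K_0\le1$, does not increase $L^2$ norms, and converges uniformly as $d\to\infty$. For the averaged kernel, the determinants vanish when two points lie in the same cell. So it suffices to treat $d\times d$ matrices, where $P_K$ is the measure on subsets $X\subset\{1,\dots,d\}$ with $P_K(X\supset Y)=\det K_{Y\times Y}$.

We use the fermionic description of determinantal measures (see [Ly]). Let $b_j^*,b_j$ be the creation and annihilation operators on $\bigwedge\mathbb C^d$. Put $b^*(f)=\sum f_jb_j^*$ and $b(f)=b^*(f)^*$. Both have norm $\|f\|$. Say that a linear functional $\mathcal L$ on operators *represents* $K$ if
$$\mathcal L(M)=\det[K_{j_pi_q}]_{p,q\le k}\qquad\text{for all }M=b^*_{i_1}\cdots b^*_{i_k}b_{j_k}\cdots b_{j_1},\quad k\ge0 .$$
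The restriction of such a functional to the commutative algebra generated by the $b_j^*b_j$ is $P_K$. Hence $\|P_K\|\le\|\mathcal L\|$. The matrix $K_0$ is represented by its quasi-free state [PS], which has norm $1$.

Define $\mathcal D(O)=\{b(g),[O,b^*(f)]\}$, where braces denote the anticommutator. Then $\|\mathcal D\|\le4\|f\|\|g\|$. The anticommutation relations give
$$\mathcal D(M)=\sum_{p,q}(-1)^{p+q}f_{j_p}\overline{g_{i_q}}\,M_{pq},$$
where $M_{pq}$ is $M$ with $b_{j_p}$ and $b^*_{i_q}$ deleted. Applying $\mathcal L$ gives the cofactor formula for the change of a determinant under a rank-one perturbation. So if $\mathcal L$ represents $K$, then $\mathcal L\circ(1+\mathcal D)$ represents $K+fg^*$. By iteration,
$$\|P_{K_0+R}\|\le\prod_l(1+4\|f_l\|\|g_l\|),$$
and the lemma follows. ∎

Let $\dot P_K[R]=\frac d{dz}P_{K+zR}\big|_{z=0}$, which is linear in $R$. Cauchy's estimates for $(z,z')\mapsto P_{K_0+zR+z'R'}$ now give
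$$\|\dot P_{K_0}[R]\|\le C\|R\|_*, \tag{4.1}$$
$$\|P_{K_0+R}-P_{K_0}-\dot P_{K_0}[R]\|\le C\|R\|_*^2\qquad\text{if }\|R\|_*\le1, \tag{4.2}$$
$$\|\dot P_{K_0+R'}[R]-\dot P_{K_0}[R]\|\le C\|R\|_*\|R'\|_*\qquad\text{if }\|R'\|_*\le1. \tag{4.3}$$

Take $I=[-L,L]$. If $k$ is analytic and bounded by $C$ on a bidisc of absolute radius, and $L\le cN$, then its Taylor series gives
$$\|k(s/N,s'/N)\|_*\le CL\big(|k(0,0)|+L/N\big). \tag{4.4}$$
Factors $e^{\pm i\pi s}$ and $e^{\pm i\pi s'}$ do not change $\|\cdot\|_*$. So $\|Q_\vartheta\|_*\le2L$, and for $1\le L\le c\Lambda$ the last term in (3.7) has norm at most $CL^2/\Lambda^2$. Since $d(L)=\frac12\|P_{\widehat K}-P_{\mathsf S}\|$, (4.1) and (4.2) give, in this range,
$$d(L)=\frac{M(L,\vartheta)}{4\Lambda}+O\Big(\frac{L^2}{\Lambda^2}\Big),\qquad M(L,\vartheta):=\|\dot P_{\mathsf S}[Q_\vartheta]\|. \tag{4.5}$$

## 5. Proof of Theorem 2

We evaluate $M$ by comparison with Haar unitary matrices.

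**Lemma 10.** Fix $\alpha\in(0,\pi)$. Let $U$ be Haar distributed in $U(N)$, with eigenvalues $e^{i\theta_j}$. Let $\mathcal F$ be the $\sigma$-field generated by the eigenvalues in the arc $J=\{|\theta|\le\alpha\}$. Then, as $N\to\infty$ and uniformly in $\vartheta$,
$$\mathbb E\,\Big|\Re\big(e^{i\vartheta}\,\mathbb E[\det U\mid\mathcal F]\big)\Big|\to\frac2\pi\sin\frac\alpha2 .$$

*Proof.* Put $p_m=\operatorname{Tr}U^m$. For $m,l\neq0$ one has $\mathbb E\,p_m\overline{p_l}=\delta_{ml}\min(|m|,N)$ [DE]. For a real function $h$ on the circle, let $\phi$ be its conjugate function, so that $\hat\phi_m=-i\operatorname{sgn}(m)\hat h_m$. Put $X=\sum_j\phi(\theta_j)$. Then
$$\mathbb EX^2\le\varsigma^2:=\sum_m|m||\hat h_m|^2=\frac1{2\pi}\int h\phi' . \tag{5.1}$$

*A conditional central limit theorem.* Suppose that $h$ is smooth and vanishes near $J$. We use a conditional form of Johansson's change of variables [J1]. The flow of $\sum_jh(\theta_j)\partial_{\theta_j}$ leaves every $\mathcal F$-measurable variable $\Xi$ unchanged. Take $|\Xi|\le1$ and differentiate along this flow in Weyl's integration formula. This gives
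$$\mathbb E\Big[\Xi e^{isX}\Big(B+is\sum_j(h\phi')(\theta_j)\Big)\Big]=0,$$
where
$$B=\sum_jh'(\theta_j)+\sum_{j<k}\big(h(\theta_j)-h(\theta_k)\big)\cot\frac{\theta_j-\theta_k}2 .$$
For $h=e^{im\theta}$ with $m>0$, one computes $B=iNp_m+i\sum_{l=1}^{m-1}p_lp_{m-l}$. Hence, for our $h$,
$$\mathbb E|B+NX|\le\sum_m m^2|\hat h_m| .$$
Also $\sum_j(h\phi')(\theta_j)-N\varsigma^2$ is bounded in $L^2$.

It follows that $\psi(s)=\mathbb E[\Xi e^{isX}]$ satisfies $\psi'=-s\varsigma^2\psi+O_h(1/N)$ on $[0,1]$, uniformly in $\Xi$. Solving this equation and taking the supremum over $\Xi$, we get
$$\mathbb E[e^{iX}\mid\mathcal F]\to e^{-\varsigma^2/2}\quad\text{in }L^1 . \tag{5.2}$$
By the Hausdorff–Young and Hölder inequalities, $\varsigma\le C\|h'\|_{3/2}$. So (5.1) and approximation extend (5.2) to every $h\in W^{1,3/2}$ that vanishes on $J$.

*The choice of $h$.* Let
$$\Psi(z)=\tfrac12\Big(1-z+\sqrt{1-ze^{i\alpha}}\sqrt{1-ze^{-i\alpha}}\Big).$$
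This function has positive real part on the closed unit disc, and $\Psi(0)=1$. Its boundary values are
$$\Psi(e^{i\theta})=\begin{cases}e^{i\theta/2}\Big(\sqrt{\sin^2\frac\alpha2-\sin^2\frac\theta2}-i\sin\frac\theta2\Big),&|\theta|\le\alpha,\\[4pt]-ie^{i\theta/2}\Big(\sin\frac\theta2+\sqrt{\sin^2\frac\theta2-\sin^2\frac\alpha2}\Big),&\alpha\le\theta\le2\pi-\alpha .\end{cases}$$
Define $h+i\phi=2\log\big(\Psi/\sin\frac\alpha2\big)$. Then $h,\phi\in W^{1,3/2}$, and $\phi$ is conjugate to $h$. We have $h=0$ on $J$ and $\phi=\theta-\pi$ off $J$. Therefore
$$\varsigma^2=\frac1{2\pi}\int h=-2\log\sin\frac\alpha2 .$$

The function $q=-e^{i\theta-i\phi}$ is continuous and unimodular, has winding number $1$, and equals $1$ off $J$. So $Y=\prod_jq(\theta_j)$ is $\mathcal F$-measurable, and $\det U=(-1)^Ne^{iX}Y$. By (5.2),
$$\mathbb E[\det U\mid\mathcal F]-(-1)^N\sin\tfrac\alpha2\;Y\to0\quad\text{in }L^1 .$$

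*The phase.* For $m\ge1$, Heine's identity shows that $\mathbb EY^{-m}$ is the $N\times N$ Toeplitz determinant with symbol $q^{-m}$. A Toeplitz operator with a continuous nonvanishing symbol has index equal to minus the winding number [BS]. So the operator with symbol $q^{-m}$ has a nonzero null vector.

Truncating this vector shows that the least singular value of the $N\times N$ section tends to $0$. All singular values are at most $1$, so $\mathbb EY^{-m}\to0$. Thus $Y$ is asymptotically uniform on the circle. The mean of $|\cos|$ is $2/\pi$, and the lemma follows. ∎

**Lemma 11.** As $L\to\infty$, $M(L,\vartheta)/L\to2$ uniformly in $\vartheta$. Also $cL\le M(L,\vartheta)\le CL$ for all $L\ge1$.

*Proof.* The points $N\theta_j/2\pi\in[-N/2,N/2)$ have kernel
$$\mathsf S_N(s,s')=\sum_{k=0}^{N-1}e_k(s)\overline{e_k(s')}=\frac{\sin\pi(s-s')}{N\sin(\pi(s-s')/N)},\qquad e_k(s)=\frac{e^{i\pi(2k-N+1)s/N}}{\sqrt N}.$$
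Put
$$T(s,s')=Ne_N(s)\overline{e_0(s')}=e^{i\pi(s+s')}e^{i\pi(s-s')/N}.$$
In the joint density $\frac1{N!}\det[e_k(s_j)]\,\overline{\det[e_k(s_j)]}$, replace $e_0$ by $e_0+zNe_N$ in the first determinant. This multiplies the density by $1+zN(-1)^{N-1}\det U$. The two families remain biorthogonal, so the new complex density has correlation kernel $\mathsf S_N+zT$ [Bo].

Take $L=\alpha N/2\pi$. Then $\dot P_{\mathsf S_N}[T]$ has density $N(-1)^{N-1}\mathbb E[\det U\mid\mathcal F]$ with respect to $P_{\mathsf S_N}$. Since $\mathsf S_N$ is real, Lemma 10 gives
$$\frac1L\big\|\dot P_{\mathsf S_N}[\Re(e^{i\vartheta}T)]\big\|\to\frac{4\sin(\alpha/2)}\alpha .$$
For small $\alpha$, (4.4) gives
$$\|\mathsf S_N-\mathsf S\|_*\le C\alpha,\qquad \|\Re(e^{i\vartheta}T)-Q_\vartheta\|_*\le C\alpha L .$$
By (4.1) and (4.3), $M(L,\vartheta)/L=2+O(\alpha)+o(1)$ along these values of $L$. Restriction to a smaller window does not increase the norm of a measure, so $M$ is nondecreasing in $L$. The estimate therefore holds along all $L\to\infty$. Letting $\alpha\to0$ proves the first claim.

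The upper bound on $M$ is (4.1). For the lower bound, the first claim covers large $L$, and monotonicity reduces the rest to $L=1$. The measure $\dot P_{\mathsf S}[Q_\vartheta]$ has one-point function $\cos(2\pi s+\vartheta)$, so it is nonzero. Its norm is continuous in $\vartheta$, so $\min_\vartheta M(1,\vartheta)>0$. ∎

Lemma 11 and (4.5) give the asymptotic formula in Theorem 2. They also give $d(L)\asymp L/\Lambda$ for $1\le L\le c_1\Lambda$, where $c_1$ is a small absolute constant. Take $\Lambda_0\ge1/c_1$. For $L\ge c_1\Lambda$ we have $1\ge d(L)\ge d(c_1\Lambda)\ge c$. This proves Theorem 2. ∎

## 6. Proof of Theorem 1

Suppose first that $\Lambda\to\infty$. In the frame of §3 we have $x/\pi=n\rho(E)(\lambda-E)$, and (3.6) gives $ds/dx=1/\pi+O(|x|/\Lambda)$. By Theorem 3, the points $n\rho(E)(\lambda_j-E)$ have a kernel equal to $\mathsf S+O(1/\Lambda)$ on each compact set. This proves sufficiency and the convergence of correlation functions.

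It also shows that, when $\Lambda\to\infty$, a sine limit at scale $\ell$ forces $n\rho(E)\ell\to1$. Indeed, the distance from $E$ to the nearest eigenvalue then has the same limit law on $(0,\infty)$ in both scalings.

It remains to rule out a sine limit when $\Lambda$ is bounded. This includes the case $\Lambda=0$, so we need frames that exist at every energy.

### Regularised frames

For $u\in\mathbb R$, define $v(u)>0$ and $E(u)$ by
$$\frac1{v^2}+\sum_j\frac1{(u-a_j)^2+v^2}=\frac1{\sigma^2},\qquad E(u)=\Re\Phi(u+iv(u)).$$
Both are continuous in $u$, and $\sigma\le v\le\sigma\sqrt{n+1}$. Since $E(u)-u$ is bounded, $E(\cdot)$ maps onto $\mathbb R$. In the frame $(u,v(u),E(u))$ we have $V(i)=i$. So Lemma 6 gives $V=z+(z^2+1)G_u$.

Let $\mathcal H$ be the hyperbola $\{\sqrt3\sinh s\pm i\cosh s: s\in\mathbb R\}$, oriented positively around $\mathbb R$. The function $\Omega$ is real on its upper branch, where it increases away from $i$. It is also real on $i\mathbb R_+$, where it decreases away from $i$. Along these curves, (2.5) gives
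$$d\log|e^{-z^2/2}F|=\Re(iG_u)\,d\Omega .$$
Since $\Re z^2=(|z|^2-3)/2$ on $\mathcal H$, we obtain
$$|F(w)|\le e^{(1-|w|^2)/2}\quad(w\in i\mathbb R),\qquad |F(z)|\ge e^{(|z|^2-1)/4}\quad(z\in\mathcal H). \tag{6.1}$$

Move the contours in (2.2) to $i\mathbb R$ and $\mathcal H$. As in [Sh], the residue at $z=w$, for $w\in[-i,i]$, produces a sine term:
$$K(x,y)=\frac{\sin(x-y)}{\pi(x-y)}+\frac1{(2\pi i)^2}\int_{i\mathbb R}dw\int_{\mathcal H}dz\,\frac{F(w)}{F(z)}\frac{e^{zx-wy}}{w-z}. \tag{6.2}$$
The contours cross transversally, so the singularity is integrable. By (6.1), in every regularised frame,
$$|K(x,y)|\le C_R\qquad\text{for }|x|,|y|\le R, \tag{6.3}$$
where $C_R$ depends only on $R$.

**Lemma 12.** Consider a sequence of data and regularised frames in which $|G_u(i)|$ stays in a compact subset of $(0,\infty)$. Along a subsequence, $K$ converges locally uniformly to a kernel $K_\infty$ for which $K_\infty(x,x)$ is not constant.

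*Proof.* By (2.4), along a subsequence $G_u$ and $F$ converge locally uniformly on $\mathbb C\setminus\mathbb R$. Denote the limits by $G$ and $F$. Then $F$ has no zeros, $G\not\equiv0$, and $\Im G\le0$ on $\mathbb C_+$. By (6.1) and dominated convergence, the kernels converge to (6.2) with this $F$. Moreover
$$\frac d{dx}K_\infty(x,x)=-p(x)q(x),$$
where
$$p(x)=\frac1{2\pi i}\int_{\mathcal H}\frac{e^{zx}}{F(z)}\,dz,\qquad q(x)=\frac1{2\pi i}\int_{i\mathbb R}F(w)e^{-wx}\,dw .$$
Both functions are entire, and $q\not\equiv0$ by Fourier uniqueness. It remains to show that $p\not\equiv0$.

Suppose that $p\equiv0$. Then $\int_{\mathcal H}z^m\,dz/F=0$ for all $m\ge0$. Hence, for $w\notin\mathcal H\cup\{0\}$ and every $m$,
$$\mathcal C_\infty(w):=\frac1{2\pi i}\int_{\mathcal H}\frac{dz}{F(z)(w-z)}=\frac{w^{-m}}{2\pi i}\int_{\mathcal H}\frac{z^m\,dz}{F(z)(w-z)} .$$
The sector $\{|\arg(w-2i)-\pi/2|\le\pi/3\}$ lies above $\mathcal H$, at positive distance from it. There (6.1) gives $|\mathcal C_\infty(w)|\le C(C\sqrt m/|w|)^m$. Optimising over $m$ gives $|\mathcal C_\infty(w)|\le Ce^{-c|w|^2}$.

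The sector has opening greater than $\pi/2$, so the Phragmén–Lindelöf principle forces $\mathcal C_\infty\equiv0$ above $\mathcal H$. The same holds below $\mathcal H$. By the jump relation, $\mathcal C_\infty=-1/F$ between the two branches, off $\mathbb R$. So $1/F$ extends to an entire function. It is bounded on $\mathbb R$, because $\mathbb R$ is at distance $1$ from $\mathcal H$.

Now $G=(F'/F-z)/(z^2+1)$ is meromorphic and real on $\mathbb R$. A real pole would have negative residue, which contradicts $\Im G\le0$. So $G$ is entire, and its Nevanlinna representation reduces to $G=b_0-b_1z$ with $b_0$ real and $b_1\ge0$. For real $x\to\pm\infty$,
$$\log|1/F(x)|=b_1x^4/4-b_0x^3/3+O(x^2).$$
This is bounded above only if $b_0=b_1=0$, which contradicts $G\not\equiv0$. ∎

**Lemma 13.** There is an absolute constant $C_0$ with the following property. If $|G_u(i)|\le1/25$ for all $u\in[u^-,u^+]$, then the expected number of eigenvalues in $[E(u^-),E(u^+)]$ is at most $C_0$.

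*Proof.* In each of these frames,
$$\sum_j(1+\alpha_j^2)^{-2}=-\Im G_u(i)\le1/25,$$
so $|\alpha_j|\ge2$ for all $j$. In particular no $a_j$ lies in $[u^-,u^+]$. For $|z|\le7/4$,
$$|G_u(z)-G_u(i)|\le\sum_j\frac{|z-i|}{(1+\alpha_j^2)|z-\alpha_j||i-\alpha_j|}\le C .$$
Hence $|1/F|\le C$ on this disc.

Split $K=K^-+K^+$ in (2.2) according to the poles with $\alpha_j<0$ and $\alpha_j>0$. The resulting splitting of the mean eigenvalue measure does not depend on $u\in[u^-,u^+]$.

For $K^-$, take $w\in i\mathbb R$. Let $z$ run over the boundary of the part of $\{\Re z\le-1\}$ that lies between the branches of $\mathcal H$. The vertical piece of this boundary lies in $|z|\le7/4$. So (6.1) gives $|K^-(x,x)|\le Ce^{-x}$ for $x\ge0$. Symmetrically, $|K^+(x,x)|\le Ce^{x}$ for $x\le0$. Integrate the first bound in the frame of $u^-$ and the second in the frame of $u^+$. ∎

### End of the proof

Suppose that $\{(\lambda_j-E)/\ell\}$ converges to the sine process along a sequence on which $\Lambda(E)$ is bounded. Choose $u^-<u^+$ so that $E(u^\pm)=E\pm C_0\ell$ and $E(\cdot)$ maps $[u^-,u^+]$ onto $[E-C_0\ell,E+C_0\ell]$.

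By Fatou's lemma, the expected number of eigenvalues in this interval has lower limit at least $2C_0$. So by Lemma 13, eventually $|G_u(i)|>1/25$ for some $u\in[u^-,u^+]$.

On the other hand, pick $u^0\in[u^-,u^+]$ with $E(u^0)=E$. Then $|G_{u^0}(i)|$ is bounded. Otherwise Lemma 7 with $e_k(z)=z$, together with (2.1), would make $\Lambda(E)$ unbounded.

By continuity we can therefore choose $u\in[u^-,u^+]$ so that Lemma 12 applies. Pass to a subsequence on which the kernels converge, $(E(u)-E)/\ell$ converges, and
$$\frac{\sigma^2}{v(u)\,\ell}\to\varrho\in[0,\infty].$$
The sine process is stationary, so $\{(\lambda_j-E(u))/\ell\}$ also converges to it.

If $\varrho=\infty$, then by (6.3) the expected number of these points in $[-1,1]$ tends to $0$, which is impossible. If $\varrho<\infty$, the points $x_j$ of the frame converge to the sine process of intensity $\varrho$, which is the empty process when $\varrho=0$. They also converge to the process with kernel $K_\infty$. Hence $K_\infty(x,x)\equiv\varrho$, which contradicts Lemma 12. ∎

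## 7. Proofs of the corollaries

Let $\mu$ be any probability measure, let $\zeta=\zeta(E)$, and put $v=\Im\zeta$. The equation $\Im\Phi(\zeta)=0$ reads $t\int|\zeta-a|^{-2}\mu(da)=1$. Hence $|\Phi'(\zeta)|\le2$ and
$$\Phi'(\zeta)=2itv\int\frac{\mu(da)}{|\zeta-a|^2(\zeta-a)} .$$
Taking the real part for a lower bound and the modulus for an upper bound gives
$$2n\int\frac{v^4\,\mu(da)}{|\zeta-a|^4}\le\Lambda\le2n\int\frac{v^3\,\mu(da)}{|\zeta-a|^3}. \tag{7.1}$$
By Cauchy–Schwarz and the bound $|\Phi'(\zeta)|\le2$,
$$2\pi^4nt^2\rho(E)^4\le\Lambda\le2\pi^2nt\rho(E)^2\le 2n . \tag{7.2}$$

**Proof of Corollary 4.** Combine (7.2) with Theorems 1 and 2. The bound $d(L)\le CL/\Lambda$ is trivial when $\Lambda<\Lambda_0$.

For sharpness take $t=1$, $E=0$ and $\mu=\frac12(\delta_a+\delta_{-a})$ with $0<a<1$. Then $\zeta=i\sqrt{1-a^2}$, and the first inequality in (7.2) is an equality. By Theorem 1 there is no sine limit if $\rho(0)=O(n^{-1/4})$. ∎

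**Proof of Corollary 5.** Integration by parts gives
$$|\Phi_\mu(z)-\Phi_\nu(z)|\le\pi\sigma^2\Delta_n/\Im z .$$
So in any frame $|V_\mu-V_\nu|\le\pi\Delta_n/\Im z$.

Suppose that one of $\Lambda_\mu(E_t)/\Delta_n$ and $\Lambda_\nu(E_t)/\Delta_n$ tends to infinity. Use the frame given by the saddle point of that measure. Lemmas 6 and 7 and (2.1) then show that $\Lambda_\mu/\Lambda_\nu\to1$ and $\rho_\mu/\rho_\nu\to1$ at $E_t$.

By (7.1) with $\zeta=iy_t$, we have $\Lambda_\nu(E_t)\asymp ny_t^{1+\kappa}$. Theorem 1 now gives the first assertion. For bounded $\Delta_n$, it shows that a sine limit exists if and only if $ny_t^{1+\kappa}\to\infty$.

For $\kappa<1$, the equation defining $y_t$ gives $1/t\asymp y_t^{\kappa-1}$, which proves part 1. For $\kappa=1$ it gives $1/t\sim2b\log(1/y_t)$. Thus $ny_t^2=n\exp\big(-\frac{1+o(1)}{bt}\big)$, which proves part 2. ∎

**Random deformations.** Both theorems of [Sh] follow without their support and moment hypotheses. Fix $t$, let $A$ be independent of $W$, and let $\mu\to\nu$ weakly in probability, with $\rho_\nu(E)>0$. By Hurwitz's theorem, $\rho_\mu(E)\to\rho_\nu(E)$ in probability. So (7.2) and Theorem 1 apply conditionally on $A$.

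By (6.3) and the bound $v/\sigma^2\le\sqrt{n(n+1)/t}$, the conditional $m$-point function at points within $O(1/n)$ of $E$ is $O(n^m)$, uniformly in $A$. Bounded convergence then gives the sine limits of the averaged correlation functions and gap probabilities.
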